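\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\textit{Proof of claim:}}{\hfill$\triangleleft$\par\medskip}
\newcommand{\MIS}{\textsc{MIS}}
\newcommand{\coN}{\overline{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\title{Parameterized Complexity of Independent Set\\ when Excluding a Graph Made of Four Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \textsc{Maximum Independent Set} (\MIS), parameterized by the solution size, in graphs with no induced copy of a fixed graph $H$.
We first show that the problem stays FPT when a disjoint clique is added to $H$.
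We then give an FPT algorithm when $H$ is a four-vertex path whose vertices are replaced by arbitrary cliques. This proves a conjecture of Bonnet, Bousquet, Thomass\'e and Watrigant.
We also give one when $H$ is a claw whose center and one leaf are replaced by arbitrary cliques. This answers a question of Bonnet, Bousquet, Charbit, Thomass\'e and Watrigant.
All the algorithms are deterministic.
Together with known reductions, they yield the full FPT/$W[1]$-hard dichotomy for the graphs $H$ obtained by substituting cliques into a graph on at most four vertices, and then adding any number of disjoint cliques.
\end{abstract}

\section{Introduction}

The \textsc{Maximum Independent Set} problem (\MIS) asks whether an $n$-vertex graph has $k$ pairwise non-adjacent vertices. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. In $H$-free graphs, \MIS{} is NP-hard unless every component of $H$ is a path or a subdivided claw~\cite{Ale82}. The remaining cases are solvable in quasi-polynomial time~\cite{GL20,GLMPPR24}, and some of them, such as $H=P_6$~\cite{GKPP22}, in polynomial time.

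Many more graphs $H$ become tractable if we allow FPT time, that is, time $f(k)n^{O(1)}$. The study of this question began with Dabrowski \emph{et al.}~\cite{DLMR12}. Bonnet, Bousquet, Charbit, Thomass\'e and Watrigant~\cite{BBCTW} completed the classification of the graphs $H$ on four vertices, and showed that the connected candidates for tractability are close to paths and subdivided claws with cliques in place of vertices. We will use two of their negative results. Here $T_{a,b,c}$ is the claw whose leaves are replaced by cliques of sizes $a$, $b$ and $c$.

\begin{theorem}[{\cite[Section 2]{BBCTW}}]\label{thm:hard}
\MIS{} is $W[1]$-hard in $C_4$-free graphs, and in $T_{1,2,2}$-free graphs.
\end{theorem}

Let $P(a_1,\dots,a_\ell)$ be the $\ell$-vertex path whose $i$-th vertex is replaced by a clique of size $a_i$, and let $P_\ell(t)=P(t,\dots,t)$. On the positive side, \cite{BBCTW} gives FPT algorithms when $H$ is $P_3(t)$, a disjoint union of cliques, or a clique minus a triangle. It leaves open the cases $H=P_4(t)$ and $H=T_{1,1,s}$, and conjectures that tractability is preserved under disjoint unions of forbidden graphs.

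The closest later work is by Bonnet, Bousquet, Thomass\'e and Watrigant~\cite{BBTW}. They solve $H=P(1,t,t,t)$, give a randomized algorithm for the cricket $T_{1,1,2}$, and complete the classification of five-vertex graphs. Their Conjecture~1 states that \MIS{} is FPT in $P_4(t)$-free graphs, and their Conjecture~2 states the same for every $P_\ell(t)$.

Two other lines of work are related, but do not apply here. The general reductions for disjoint unions have a quasi-polynomial overhead~\cite{GL20,GLMN26}. The FPT algorithm of Dreier, M\"ahlmann and Siebertz~\cite{DMS26} requires half-graphs and co-matchings to be excluded, and our classes contain both.

\subsection{Our results}

In Section~\ref{sec:union}, we prove the disjoint union conjecture of~\cite{BBCTW} when one of the two graphs is arbitrary and the other is a disjoint union of cliques.

In Section~\ref{sec:path}, we solve \MIS{} in $P_4(t)$-free graphs in time $f(k)n^{(t+2)^2}$. This proves Conjecture~1 of~\cite{BBTW}.

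In Section~\ref{sec:claw}, we consider the claw $Y_t$ whose center and one leaf are replaced by cliques of size $t$. We solve \MIS{} in $Y_t$-free graphs in FPT time, with an exponent that does not depend on $t$. This settles $T_{1,1,s}$ for every $s$, removes the randomness from the cricket case, and includes the case of a clique minus a triangle.

Finally, in Section~\ref{sec:dichotomy}, we deduce that Theorem~\ref{thm:hard} accounts for all the hard cases in the following infinite family, which contains every graph on four vertices.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be obtained from a graph on at most four vertices by replacing each vertex by a non-empty clique, and then adding any number of disjoint cliques. In $H$-free graphs, \MIS{} is $W[1]$-hard if $H$ contains an induced $C_4$ or $T_{1,2,2}$, and is FPT otherwise.
\end{theorem}

\subsection{Notation}

We write $G\uplus H$ for the disjoint union, and $\alpha(G)$ for the independence number. For a vertex or a vertex set $S$, we let $\coN(S)=V(G)\setminus N[S]$. The \emph{co-degree} of $v$ is $|\coN(v)|$. Two disjoint sets are \emph{complete} (resp. \emph{anticomplete}) to each other if all (resp. none) of the edges between them are present. A pair $(A,B)$ of disjoint sets is \emph{$s$-sparse} if no $s$-subset of $A$ is complete to an $s$-subset of $B$. A \emph{solution} is an independent set of size $k$.

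The Ramsey number $Ram(r,k)$ is the least order that forces a clique of size $r$ or an independent set of size $k$. We also use the multicolor Ramsey theorem and its bipartite version: for all $s$ and $p$ there is a computable $m$ such that every $p$-coloring of $[m]\times[m]$ is constant on the product of two $s$-sets.

\section{Positive results I: adding a disjoint clique}\label{sec:union}

The proof below looks at the last moment at which a partial solution misses a copy of $H$. This idea goes back to the arguments of Farber~\cite{Far89} and Alekseev~\cite{Ale91} for induced matchings, and is also behind~\cite[Section 3]{BBCTW}.

\begin{theorem}\label{thm:union}
If \MIS{} is FPT in $H$-free graphs, then it is FPT in $(H\uplus K_r)$-free graphs for every $r$.
\end{theorem}

\begin{proof}
We may assume that the input $G$ is not $H$-free. For every induced copy $F$ of $H$, the set $\coN(F)$ is $K_r$-free. If it has at least $Ram(r,k)$ vertices, we answer yes. Otherwise, we enumerate its independent subsets $J$, and answer yes if $|J|\ge k$. For every such $J$ and every $x\in\coN(J)$, we test whether $G[\coN(J\cup\{x\})]$ is $H$-free. If so, we run the given algorithm on this graph with parameter $k-|J|-1$, and answer yes if it does. This takes FPT time, and every positive answer is correct.

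Conversely, let $\{x_1,\dots,x_k\}$ be a solution. Let $j\ge 0$ be the largest index such that $J=\{x_1,\dots,x_j\}$ is anticomplete to some copy $F$ of $H$. Then $J\subseteq\coN(F)$. Either $j=k$, or $G[\coN(J\cup\{x_{j+1}\})]$ is $H$-free and contains $x_{j+2},\dots,x_k$. In both cases we answer yes.
\end{proof}

\section{Positive results II: a path of four cliques}\label{sec:path}

\subsection{Key ingredient: weighted recursion}\label{sec:framework}

The conventions of this subsection are also used in Section~\ref{sec:claw}. We fix $t\ge1$ and work under the promise that $\alpha(G)\le K$ and $k\le K$. A quantity is \emph{bounded} if it is at most a computable function of $K$ and $t$. The notations $O_K$ and $\Omega_K$ hide such functions.

Let $\rho(j)=Ram(j,K+1)$ and $\rho=\rho(t)$. Every set of $\rho(j)$ vertices contains a $j$-clique. By double counting, every set $U$ with $|U|\ge\rho(j)$ contains at least
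\begin{equation}\label{eq:cliques}
\binom{|U|}{j}\Big/\binom{\rho(j)}{j}\ \ge\ \bigl(|U|/\rho(j)\bigr)^j
\end{equation}
cliques of size $j$.

A \emph{call} is a recursive call on an induced subgraph with a parameter $k'<k$. It returns an independent set of size $k'$ if there is one. For a fixed constant $c$, the \emph{weight} of a call on $n'$ vertices is $(n')^c$. To \emph{branch on} $v$ is to make a call on $\coN(v)$ with parameter $k-1$, and to add $v$ to the result. A procedure \emph{covers} a family of solutions if it outputs some solution whenever this family is non-empty. We stop as soon as a solution is output.

The next lemma is in the spirit of the Turing reductions of~\cite{BBTW}.

\begin{lemma}\label{lem:recursion}
Consider a hereditary class. Suppose that, under the promise, one can cover all the solutions of an $n$-vertex graph of the class using time $O_K(n^c)$ and calls of total weight $O_K(n^c)$. Then \MIS{} can be solved in this class in time $f(k)n^{c+1}$, for a computable $f$.
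\end{lemma}

\begin{proof}
Let $g$ be a bounded constant that works in both estimates. The promise passes to induced subgraphs. By induction on $k$, the running time is at most $g_kn^c$, where $g_0=g$ and $g_k=g+g\,g_{k-1}$.

To remove the promise, set $K=k$, insert the vertices one at a time, and run the algorithm after each insertion. As long as no solution has been found, the next graph has independence number at most $k$.
\end{proof}

\subsection{Sparse cuts and dense cuts}

A $P_4$-free graph on at least two vertices is disconnected or has a disconnected complement~\cite{Sei74}. We will find approximate cuts of both kinds, so we first explain how to handle the solutions that cross them. The two lemmas below are relatives of the reductions of~\cite{BBTW} for almost disconnected and almost join graphs.

\begin{lemma}\label{lem:sparse}
Let $(A,B)$ be $s$-sparse, with $s$ bounded. The solutions contained in $A\cup B$ and meeting both sides can be covered in time $O_K(n^2)$, with a bounded number of calls on subsets of $A\cup B$.
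\end{lemma}

\begin{proof}
Let $m$ be given by the bipartite Ramsey theorem for $s$ and $K^2+1$ colors. For each $j\in[k-1]$, use successive calls to greedily pack up to $m$ disjoint independent $j$-sets $A_1,A_2,\dots$ in $A$. Likewise, pack up to $m$ disjoint independent $(k-j)$-sets $B_1,B_2,\dots$ in $B$. Branch, inside $G[A\cup B]$, on every vertex of these sets, and test all the unions $A_p\cup B_q$.

Suppose that a solution has $j$ vertices in $A$ and $k-j$ in $B$. If one of the two packings stops before $m$, the solution meets that packing and the branching succeeds. Otherwise, order each packed set. Color $(p,q)$ by the positions of the ends of some edge between $A_p$ and $B_q$, or by $0$ if there is no such edge. Some product of two $s$-sets is monochromatic. Its color is $0$ because $(A,B)$ is $s$-sparse, so some $A_p\cup B_q$ is a solution.
\end{proof}

Two disjoint sets $M,W$ form a \emph{dense cut} if each comes with a partition into a bounded number of classes, and no $t$-clique inside a class of $M$ is anticomplete to a $t$-clique inside a class of $W$.

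\begin{lemma}\label{lem:dense}
Let $c\ge3(t+1)$ and $1\le\Delta\le n$. Let $G$ have at most $n$ vertices, all of co-degree at most $\Delta$, and let $(M,W)$ be a dense cut. The solutions contained in $M\cup W$ and meeting both sides can be covered in time $O_K(n^4)$, with calls of total weight $O_K(n^t\Delta^{c-t}+n^{c-1})$.
\end{lemma}

\begin{proof}
We work in $G[M\cup W]$. Let $d(v)$ be the number of non-neighbors of $v$ on the other side of the cut. We first show, as in the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}, that for every $\lambda>0$,
\begin{equation}\label{eq:kst}
|\{v: d(v)\ge\lambda\}|=O_K\bigl((n/\lambda)^t\bigr).
\end{equation}
Let $w$ be the number of classes. The bound is trivial if $\lambda<w\rho$. Otherwise, a vertex $v$ with $d(v)\ge\lambda$, lying in a class $P$, has at least $\lambda/w$ non-neighbors in some class $Q$ of the other side. By~\eqref{eq:cliques}, it is anticomplete to at least $(\lambda/(w\rho))^t$ of the $t$-cliques of $Q$. There are at most $n^t$ such cliques, and each is anticomplete to fewer than $\rho$ vertices of $P$. So each pair $(P,Q)$ accounts for at most $\rho(w\rho n/\lambda)^t$ vertices, which proves~\eqref{eq:kst}.

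Let $\theta=n^{t/(t+1)}$, so that $(n/\theta)^t=\theta$. We make two kinds of calls.
\begin{enumerate}
\item[(i)] For every non-adjacent $x\in M$ and $y\in W$ with $d(x),d(y)\le\theta$, we make a call on $\coN(\{x,y\})$ with parameter $k-2$.
\item[(ii)] For every $x$ with $d(x)>\theta$, we make a call with parameter $k-1$ on the set of those $v\in\coN(x)$ that lie on the other side or satisfy $d(v)\ge d(x)$.
\end{enumerate}
Given a solution meeting both sides, choose on each side one of its vertices minimizing $d$. If both have $d\le\theta$, the solution is covered by (i). Otherwise it is covered by (ii).

A call of kind (i) has at most $2\theta$ vertices. These calls weigh at most $n^2(2\theta)^c=O(n^{c-1})$ in total, since $c\ge3(t+1)$.

By~\eqref{eq:kst}, the call of kind (ii) for $x$ has at most $d(x)+O_K(\theta)=O_K(d(x))$ vertices. Group the vertices $x$ according to the $j\ge0$ for which $\Delta/2^{j+1}<d(x)\le\Delta/2^j$. By~\eqref{eq:kst} again, these calls weigh
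\[
O_K\Bigl(\sum_{j\ge0}(2^{j+1}n/\Delta)^t(\Delta/2^j)^c\Bigr)=O_K(n^t\Delta^{c-t}).\qedhere
\]
\end{proof}

\subsection{Finding the cuts}

In the rest of this section, $G$ is $P_4(t)$-free and has at most $n$ vertices. We set
\[
a=(t+1)(t+2),\qquad m_r=4tK\cdot2^{K-r},\qquad m=m_2 .
\]
The next lemma finds a clique of size $m$ with many common non-neighbors. A direct counting argument would lose an exponent depending on $m$, and hence on $K$. Excluding $P_4(t)$ lets us keep the exponent $a$.

\begin{lemma}\label{lem:pair}
There is a bounded $h_0$ with the following property. Let $0<\beta\le1$, and suppose that at least $h_0\beta^{-a}$ vertices have co-degree at least $\beta n$. Then in time $O_K(n^{2t+3})$ one can find an $m$-clique $D$ and a set $L$ anticomplete to $D$, such that $|L|=\Omega_K(\beta^an)$ and $L$ contains an $m$-clique.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of co-degree at least $\beta n$, and let $h=|U|\le n$. Put $\rho'=\rho(t+1)$ and $\gamma=(\beta/\rho')^{t+1}$. If $h_0$ is large enough, then $\beta n\ge\rho'$ and $\gamma h/2\ge\rho'$.

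By~\eqref{eq:cliques}, each vertex of $U$ is anticomplete to at least $\gamma n^{t+1}$ cliques of size $t+1$. There are at most $n^{t+1}$ such cliques in $G$, so at least $\gamma n^{t+1}/2$ of them are anticomplete to at least $\gamma h/2$ vertices of $U$. Applying~\eqref{eq:cliques} once more, there are at least $\eta h^{t+1}n^{t+1}$ pairs $(X,X')$ of anticomplete $(t+1)$-cliques with $X\subseteq U$, where
\[
\eta=\frac{\gamma}{2}\Bigl(\frac{\gamma}{2\rho'}\Bigr)^{t+1}=\Omega_K(\beta^a).
\]

Remove one vertex from each of $X$ and $X'$, and average over the at most $h^tn^t$ possible results. We obtain anticomplete $t$-cliques $Z,Z'$ that extend to such a pair in at least $\eta hn$ ways. Let $L_1$ be the set of vertices of $U$ that are complete to $Z$ and anticomplete to $Z'$. Let $L_2$ be the set of vertices that are complete to $Z'$ and anticomplete to $Z$. Then $|L_1||L_2|\ge\eta hn$, so $|L_1|\ge\eta h$ and $|L_2|\ge\eta n\ge\eta h$. A pair $(Z,Z')$ satisfying these inequalities is found by exhaustive search.

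Since $\eta h=\Omega_K(h_0)$, we may choose $h_0$ so that $\eta h\ge2^{m+t}\rho(m+t)$. Take a clique $D'\subseteq L_1$ of size $m+t$. Let $L$ be a largest subset of $L_2$ whose vertices all have the same neighbors in $D'$. Then $|L|\ge\eta n/2^{m+t}$, and $L$ contains an $m$-clique.

If $L$ had $t$ neighbors in $D'$, then $Z$, these neighbors, a $t$-clique of $L$, and $Z'$ would induce $P_4(t)$. So $D'$ contains an $m$-clique $D$ anticomplete to $L$.
\end{proof}

We now grow $D$ into a maximal family of pairwise anticomplete cliques. This single family exhibits both a dense cut and a sparse cut.

\begin{lemma}\label{lem:structure}
Let $D$ be an $m$-clique anticomplete to a set $L$ that contains an $m$-clique. In time $O_K(n^2)$ one can partition $V(G)$ into possibly empty sets $E,M,W$ such that:
\begin{enumerate}
\item[(a)] $|E|$ is bounded and $L\subseteq E\cup M$;
\item[(b)] $(M,W)$ is a dense cut;
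\item[(c)] the solutions contained in $M$ can be covered in time $O_K(n^2)$, with a bounded number of calls on subsets of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a bounded $s\ge\rho(m)$ such that any two disjoint $s$-sets have $\rho$-subsets that are complete or anticomplete to each other.

We maintain pairwise anticomplete cliques $D_1,\dots,D_r$, each of size $m_r$. We start with $r=2$, $D_1=D$ and $D_2\subseteq L$. The other vertices are grouped into \emph{classes} according to their neighborhood in $D_1\cup\dots\cup D_r$. A class is \emph{large} if it has at least $s$ vertices. The \emph{trace} $\tau(P)$ of a large class $P$ is the set of indices $i$ such that $P$ is adjacent to more than half of $D_i$.

Suppose that some large class $P$ has an empty trace. Replace each $D_i$ by $m_{r+1}=m_r/2$ of its vertices that are non-adjacent to $P$. Add an $m_{r+1}$-clique $D_{r+1}\subseteq P$, and recompute the classes. Since $\alpha(G)\le K$, this process ends with $r\le K$. At that point $m_r\ge4tK$, and every trace is non-empty.

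\begin{claim}\label{cl:pure}
Let $P$ be a large class. If $i\notin\tau(P)$, then $P$ has fewer than $t$ neighbors in $D_i$. If $i\in\tau(P)$ and $|\tau(P)|\ge2$, then $P$ has fewer than $t$ non-neighbors in $D_i$.
\end{claim}
\begin{claimproof}
In both cases $\tau(P)$ contains some $j\ne i$. If the conclusion fails, $P$ has at least $t$ non-neighbors and at least $t$ neighbors in $D_i$. Take $t$ such non-neighbors, $t$ such neighbors, a $t$-clique of $P$, and $t$ neighbors of $P$ in $D_j$. In this order, they induce $P_4(t)$.
\end{claimproof}

\begin{claim}\label{cl:pairs}
Let $P,Q$ be large classes with $\tau(Q)\not\subseteq\tau(P)$, and let $P'\subseteq P$ and $Q'\subseteq Q$ be $t$-cliques.
\begin{enumerate}
\item[(i)] If $\tau(P)\not\subseteq\tau(Q)$, then $P'$ is not complete to $Q'$.
\item[(ii)] If $\tau(P)\cap\tau(Q)\ne\emptyset$, then $P'$ is not anticomplete to $Q'$.
\end{enumerate}
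\end{claim}
\begin{claimproof}
Let $j\in\tau(Q)\setminus\tau(P)$. The class $Q$ has more than $2t$ neighbors in $D_j$. By Claim~\ref{cl:pure}, some $t$-set $D_j'\subseteq D_j$ is complete to $Q$ and anticomplete to $P$.

For (i), take $i\in\tau(P)\setminus\tau(Q)$. Symmetrically, some $t$-set $D_i'\subseteq D_i$ is complete to $P$ and anticomplete to $Q$. If $P'$ were complete to $Q'$, then $D_i',P',Q',D_j'$ would induce $P_4(t)$.

For (ii), take $i\in\tau(P)\cap\tau(Q)$. As $|\tau(Q)|\ge2$, Claim~\ref{cl:pure} gives a $t$-set $D_i'\subseteq D_i$ complete to both $P$ and $Q$. If $P'$ were anticomplete to $Q'$, then $P',D_i',Q',D_j'$ would induce $P_4(t)$.
\end{claimproof}

By the choice of $s$, any two large classes contain $t$-cliques that are complete or anticomplete to each other. Claim~\ref{cl:pairs} therefore implies that any two traces are nested or disjoint.

Let $W$ be the union of the large classes of trace $[r]$, and let $M$ be the union of the other large classes. Let $E$ consist of the cliques $D_i$ and of the classes that are not large. The number of classes is bounded, hence so is $|E|$. The set $L$ is anticomplete to $D_1$, so it avoids $W$. This proves (a). Item (b) follows from Claim~\ref{cl:pairs}(ii).

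For (c), assume $M\ne\emptyset$. Let $\tau_0$ be an inclusion-maximal trace among the classes of $M$, so $\emptyset\ne\tau_0\ne[r]$. Let $A$ be the union of the classes of $M$ whose trace is contained in $\tau_0$, and let $B=M\setminus A$. The traces of the classes of $B$ are disjoint from $\tau_0$. By Claim~\ref{cl:pairs}(i), the pair $(A,B)$ is $w\rho$-sparse, where $w$ is the number of classes. Lemma~\ref{lem:sparse} covers the solutions in $M$ that meet both $A$ and $B$.

To cover the solutions inside $A$, make one call on $A$ with parameter $k-1$, and pick $j\notin\tau_0$. By Claim~\ref{cl:pure}, an independent $(k-1)$-subset of $A$ has fewer than $Kt<|D_j|$ neighbors in $D_j$. So it extends to a solution of $G$. The same works for $B$, with $j\in\tau_0$.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:path}
For every $t\ge1$, \MIS{} can be solved in time $f(k)n^{(t+2)^2}$ in $P_4(t)$-free graphs, for a computable $f$.
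\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:recursion} with $c=a+t+1=(t+2)^2-1$. Note that $c\ge3(t+1)$. We may assume $k\ge2$.

The procedure repeatedly deletes a set of vertices, after covering the solutions of the current graph that meet this set. Throughout, $n$ denotes the initial number of vertices. There is one \emph{phase} for each value $\Delta=n,n/2,n/4,\dots$ with $\Delta\ge1$. At the start of a phase, all co-degrees are at most $\Delta$. Let $\beta=\Delta/(2n)$, and call a vertex \emph{high} if its current co-degree exceeds $\Delta/2$.

As long as there are at least $h_0\beta^{-a}$ high vertices, we perform the following \emph{round}.
\begin{enumerate}
\item Compute $D,L$ by Lemma~\ref{lem:pair}, and then $E,M,W$ by Lemma~\ref{lem:structure}.
\item Branch on every vertex of $E$.
\item Cover the solutions contained in $M$ by Lemma~\ref{lem:structure}(c).
\item Cover the solutions contained in $M\cup W$ and meeting both sides by Lemma~\ref{lem:dense}.
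\item Delete $E\cup M$.
\end{enumerate}
When fewer than $h_0\beta^{-a}$ high vertices remain, we branch on each of them and delete them. All co-degrees are now at most $\Delta/2$, and the phase ends. After the last phase the remaining graph is a clique, so it has no solution. Hence all the solutions are covered.

It remains to bound the cost. A round deletes the non-empty set $L$, which has $\Omega_K(\beta^an)$ vertices. So a phase has $O_K((n/\Delta)^a)$ rounds, and there are at most $n$ rounds overall. The time spent outside the calls is thus $O_K(n^{2t+4})$, which is $O_K(n^c)$.

The sets $M$ of different rounds are disjoint, so the calls of Step~3 weigh $O_K(\sum|M|^c)=O_K(n^c)$ in total. The terms $O_K(n^{c-1})$ of Step~4 also add up to $O_K(n^c)$.

The other calls of a round weigh $O_K(\Delta^c+n^t\Delta^{c-t})=O_K(n^t\Delta^{c-t})$. Together with the final branching, they contribute
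\[
O_K\bigl((n/\Delta)^a\,n^t\Delta^{c-t}\bigr)=O_K(n^{c-1}\Delta)
\]
to the phase. Summing over the phases gives $O_K(n^c)$.
\end{proof}

\section{Positive results III: a claw of cliques}\label{sec:claw}

In this section $G$ is $Y_t$-free, and we keep the conventions of Section~\ref{sec:framework}. An \emph{obstruction} $(Z;F,u,v)$ consists of two sets $Z,F$ of at least $\rho$ vertices and two distinct non-adjacent vertices $u,v$, such that $F$ is anticomplete to $\{u,v\}$ and $Z$ is complete to $F\cup\{u,v\}$. Since $Z$ and $F$ contain $t$-cliques, $G$ has no obstruction.

We start as in the iterative expansion framework of~\cite{BBCTW}: many disjoint independent sets of size $k-1$ give a connected bipartite graph $\B$ describing where a solution can lie. For a clique minus a triangle, it is shown there that $\B$ is a path, along which one can do dynamic programming. Here $\B$ may have large degrees. We show instead that it excludes $S_{2,2,2}$, the claw with each edge subdivided once, and that this is enough.

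\subsection{Key ingredients: three legs, layers and representatives}

\begin{lemma}\label{lem:legs}
There is a bounded $q_0\ge\rho$ such that $G$ does not contain the following configuration:
\begin{itemize}
\item pairwise disjoint independent triples $(u_p^1,u_p^2,u_p^3)$ for $p\in[q_0]$, where we write $V^j=\{u_p^j:p\in[q_0]\}$;
\item sets $Z,F_1,F_2,F_3$ of at least $\rho$ vertices each, such that $Z$ is complete to $V^1\cup V^2\cup V^3$, and each $F_j$ is complete to $V^j$ and anticomplete to the other two sets $V^l$.
\end{itemize}
\end{lemma}

\begin{proof}
By Ramsey's theorem, if $q_0$ is large enough we can keep $\rho+2$ triples, renumbered from $1$ to $\rho+2$, with the following property. For $p<p'$ and $j\ne l$, the adjacency of $u_p^j$ and $u_{p'}^l$ depends only on $(j,l)$. Write $j\to l$ if these vertices are adjacent, and let $R^j=\{u_p^j:2\le p\le\rho+1\}$.

Let $\{j,l,l'\}=\{1,2,3\}$. If neither $l\to j$ nor $l'\to j$ holds, then $(Z;R^j,u_1^l,u_1^{l'})$ is an obstruction. If both hold, then $(R^j;F_j,u_1^l,u_1^{l'})$ is one. So $j$ has in-degree exactly one. The same argument with the last triple shows that $j$ has out-degree exactly one.

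Hence $\to$ is a directed triangle, say $1\to2\to3\to1$. Now $u_1^1$ and $u_{\rho+2}^3$ are non-adjacent, and both are complete to $R^2$. So $(R^2;F_2,u_1^1,u_{\rho+2}^3)$ is an obstruction, a contradiction.
\end{proof}

\begin{lemma}\label{lem:layers}
Let $\B$ be a connected bipartite $S_{2,2,2}$-free graph, and let $L_j$ be the set of its nodes at distance $j$ from a fixed root. There are sets $U_j\subseteq L_j$ of size at most $4$ such that:
\begin{enumerate}
\item[(a)] for even $j$, every node of $L_{j+1}$ has a neighbor in $U_j$;
\item[(b)] every node of $U_j$ has a neighbor in $L_{j+1}$;
\item[(c)] over all $j\ge2$, at most four nodes of $U_j$ have no neighbor in $U_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the sets by decreasing $j$. Let $U_j$ be a minimal subset of $L_j$ that dominates $L_{j+1}$ if $j$ is even, and dominates $U_{j+1}$ if $j$ is odd. This gives (a). By minimality, each node of $U_j$ has a \emph{private} neighbor in $L_{j+1}$, adjacent to no other node of $U_j$. This gives (b).

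The layers are independent sets. Hence a node $v\in L_j$ has at most two neighbors in $U_{j+1}$: three of them, with their private neighbors, would give an induced $S_{2,2,2}$ centered at $v$. If $j\ge2$, then $v$ has at most one such neighbor, since a path from $v$ to $L_{j-2}$ provides a further leg.

Every node of $U_{j+1}$ has a neighbor in $U_j$. Therefore $|U_0|\le1$, $|U_1|\le2$ and $|U_2|\le4$. For $j\ge2$ we get $|U_{j+1}|\le|U_j|-e_j$, where $e_j$ counts the nodes of $U_j$ with no neighbor in $U_{j+1}$. The size bound and (c) follow.
\end{proof}

The last ingredient is a variant of the semi-ladder algorithm of Fabia\'nski, Pilipczuk, Siebertz and Toru\'nczyk~\cite{FPST19}. We include its proof.

\begin{lemma}\label{lem:rep}
Let $(P,Q)$ be $s$-sparse, with $s$ bounded, and let $\A$ be a family of subsets of $P$ of size at most $K$. In time $O_K(|\A|n)$ one can find a subfamily $\A'$ of bounded size with the following property. Every $B\subseteq Q$ of size at most $K$ that is anticomplete to a member of $\A$ is anticomplete to a member of $\A'$.
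\end{lemma}

\begin{proof}
Scan $\A$. Keep a set $A$ if some $B\subseteq Q$ of size at most $K$ is anticomplete to $A$ and has an edge to every set kept before. The kept sets have the required property.

Let $A_1,A_2,\dots$ be the kept sets and $B_1,B_2,\dots$ their witnesses, each ordered arbitrarily. For $p<p'$, color $\{p,p'\}$ by the positions of the ends of an edge between $A_p$ and $B_{p'}$. Suppose that $2s+2$ indices are monochromatic, and discard the first and the last. For the remaining indices we get $u_p\in A_p$ and $w_p\in B_p$ such that $u_pw_{p'}$ is an edge whenever $p<p'$, while $u_pw_p$ is not.

These adjacencies force the $u_p$ to be distinct, and likewise the $w_p$. The first $s$ vertices $u_p$ are complete to the last $s$ vertices $w_p$, a contradiction. By Ramsey's theorem, the number of kept sets is bounded.

To test a set $A$, group the vertices of $Q\setminus N(A)$ by their neighbors in the kept sets, and try all choices of at most $K$ groups. This takes time $O_K(n)$.
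\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:claw}
For every $t\ge1$, \MIS{} can be solved in time $f(k)n^{O(1)}$ in $Y_t$-free graphs, where $f$ is computable and the exponent does not depend on $t$.
\end{theorem}

\begin{proof}
We cover all the solutions in time $O_K(n^{25})$ with a bounded number of calls, and conclude by Lemma~\ref{lem:recursion}. We may assume $k\ge3$. The procedure tries all the outcomes of some guesses, and we analyze the outcome that agrees with a fixed solution $I=\{x_1,\dots,x_k\}$. Any run exceeding the announced bounds is aborted, and every output is checked.

\medskip\noindent\textbf{Step 1: the graph $\B$.}
Use calls to greedily pack up to $q_02^{K^2}$ disjoint independent sets of size $k-1$, and branch on all their vertices. If the packing stops early, every solution meets it and we are done. So we assume that the packing is full and that no solution meets it.

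Order each packed set. By the pigeonhole principle, $q_0$ of these sets, say $S_1,\dots,S_{q_0}$, have the same adjacency pattern with $I$. We guess these sets and this pattern. For $a\in[k-1]$, let $C_a$ consist of the $a$-th vertices of $S_1,\dots,S_{q_0}$. Each $x_i$ is complete to the sets $C_a$ with $a$ in a known set $\Gamma(i)\subseteq[k-1]$, and anticomplete to the others.

Let $X_i$ be the set of all vertices outside $\bigcup_aC_a$ with this same adjacency. Thus $x_i\in X_i$, and $X_i\cap X_l=\emptyset$ whenever $\Gamma(i)\ne\Gamma(l)$. Let $\B$ be the bipartite graph with $k$ \emph{$X$-nodes} $i$ and $k-1$ \emph{$C$-nodes} $a$, where $i$ and $a$ are adjacent if $a\in\Gamma(i)$. An $X$-node is \emph{pendant} if it has degree one. A \emph{transversal} of a set of $X$-nodes is a choice of one vertex in each corresponding $X_i$, the chosen vertices being distinct and pairwise non-adjacent.

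For every three $X$-nodes, we greedily pack up to $q_1=64q_0$ disjoint transversals, by brute force. If one of these packings stops early, then $I$ meets it. In that case we branch on its vertices and are done. So we assume that any three $X$-nodes have $q_1$ disjoint transversals.

\begin{claim}\label{cl:connected}
The graph $\B$ is connected. Distinct pendant nodes have distinct neighbors, and $X_i$ is a clique when $i$ is pendant.
\end{claim}
\begin{claimproof}
Let $J$ be an independent set disjoint from $S_1$, with fewer than $|J|$ neighbors in $S_1$. Then $J$ dominates $S_1$. Indeed, otherwise $J\cup(S_1\setminus N(J))$ would contain a solution meeting $S_1$.

Some component of $\B$ has more $X$-nodes than $C$-nodes. Take for $J$ the corresponding vertices $x_i$. The component then contains all $k-1$ $C$-nodes, and hence all $k$ $X$-nodes.

Since $|S_1|\ge2$, there are no two non-adjacent vertices that have the same unique neighbor in $S_1$. This gives the other two assertions.
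\end{claimproof}

\begin{claim}\label{cl:local}
The following hold.
\begin{enumerate}
\item[(a)] $\B$ is $S_{2,2,2}$-free.
\item[(b)] If $|\Gamma(i)\setminus\Gamma(l)|\ge2$, then $(X_i,X_l)$ is $\rho$-sparse.
\item[(c)] Among the vertices complete to a given $C_a$, any two non-adjacent ones have fewer than $\rho$ common non-neighbors.
\end{enumerate}
\end{claim}
\begin{claimproof}
Suppose that $\B$ has an induced $S_{2,2,2}$. Its three middle nodes lie on the same side, and so provide $q_0$ disjoint independent triples. These come from the transversals for $X$-nodes, and from $S_1,\dots,S_{q_0}$ for $C$-nodes. The sets attached to the center and to the three leaves then contradict Lemma~\ref{lem:legs}.

If (b) fails, two complete $\rho$-sets $Z\subseteq X_i$ and $F\subseteq X_l$ form an obstruction with two vertices of $S_1$. If (c) fails, there is an obstruction with $Z=C_a$.
\end{claimproof}

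\noindent\textbf{Step 2: making distant nodes sparse.}
Apply Lemma~\ref{lem:layers} with a $C$-node as the root, so that the $X$-nodes fill the odd layers. Two $X$-nodes $i,l$ are \emph{far} if the indices of their layers differ by at least $4$. In that case $\Gamma(i)\cap\Gamma(l)=\emptyset$. By Claim~\ref{cl:local}(b), the pair $(X_i,X_l)$ is then $\rho$-sparse, unless both nodes are pendant.

Let $i\in L_{j+1}$ be pendant. Its only neighbor $a$ belongs to $U_j$. Call $i$ \emph{exceptional} if $j=0$, or if $a$ has no neighbor in $U_{j+1}$. By Claim~\ref{cl:connected} and Lemma~\ref{lem:layers}(c), at most five nodes are exceptional.

\begin{claim}\label{cl:pendant}
Let $i,i'$ be far pendant nodes, with $i$ not exceptional. Then $(X_i,X_{i'})$ is $s$-sparse for $s=3q_1+\rho2^{3q_1}$.
\end{claim}
\begin{claimproof}
Let $a\in U_j$ be the neighbor of $i$. As $j\ge2$, there is a path $a,l,b$ with $l\in L_{j-1}$ and $b\in L_{j-2}$. As $i$ is not exceptional, Lemma~\ref{lem:layers}(b) gives a path $a,l',b'$ with $l'\in U_{j+1}$ and $b'\in L_{j+2}$. Among $i,l,l'$, only $l$ is adjacent to $b$, and only $l'$ is adjacent to $b'$.

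The neighbor of $i'$ lies at least four layers away from $L_j$, so it is in neither $\Gamma(l)$ nor $\Gamma(l')$. Both $l$ and $l'$ have degree at least two. By Claim~\ref{cl:local}(b), the pairs $(X_l,X_{i'})$ and $(X_{l'},X_{i'})$ are $\rho$-sparse.

Suppose that $s$-sets $P\subseteq X_i$ and $P'\subseteq X_{i'}$ are complete to each other. Take $q_1$ disjoint transversals $(u_p^1,u_p^2,u_p^3)$ of $(i,l,l')$. Shrink each of $P,P'$ to $\rho$ vertices that lie outside these triples and have the same neighbors in them. Then keep $q_1/2^6=q_0$ triples with the same adjacency to $P$ and $P'$, and define $V^1,V^2,V^3$ as in Lemma~\ref{lem:legs}. Each of $P,P'$ is now complete or anticomplete to each $V^e$.

By sparseness, $P'$ is anticomplete to $V^2\cup V^3$. Since $X_i$ is a clique, $P$ is complete to $V^1$. By Claim~\ref{cl:local}(c) applied to $C_a$, the set $P$ is also complete to $V^e$ for some $e\in\{2,3\}$.

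If $P'$ is anticomplete to $V^1$, then $(P;P',u_p^1,u_p^e)$ is an obstruction for any kept triple $p$. So $P'$ is complete to $V^1$. But then $Z=C_a$ and $(F_1,F_2,F_3)=(P',C_b,C_{b'})$ contradict Lemma~\ref{lem:legs}.
\end{claimproof}

We guess $x_i$ for each exceptional node $i$, and replace $X_i$ by $\{x_i\}$. There are at most $n^5$ choices. From now on, $(X_i,X_l)$ is $s$-sparse for all far nodes $i,l$.

\medskip\noindent\textbf{Step 3: dynamic programming.}
Let $\Lambda_h=L_{2h-1}$ for $h=1,\dots,d$ be the layers of $X$-nodes. Each $\Lambda_h$ has $O_K(n^8)$ transversals, which can be listed in time $O_K(n^9)$. Indeed, $\Lambda_h$ splits into at most four groups, each adjacent to a common node of $U_{2h-2}$. By Claim~\ref{cl:local}(c), once two vertices of a group are chosen, its other vertices lie in a known set of size less than $\rho$.

For each transversal $\sigma$ of $\Lambda_h$, we compute a family $\F(h,\sigma)$ of bounded size. Its members are transversals of $\Lambda_1\cup\dots\cup\Lambda_{h-1}$ that are anticomplete to $\sigma$. We maintain the following invariant.
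\begin{quote}
If a transversal of all the $X$-nodes restricts to $\sigma$ on $\Lambda_h$ and to $B$ on the later layers, then some member of $\F(h,\sigma)$ is anticomplete to $B$.
\end{quote}

Set $\F(1,\sigma)=\{\emptyset\}$. For $h\ge2$, let $\A$ consist of all the sets $A\cup\sigma'$ anticomplete to $\sigma$, where $\sigma'$ is a transversal of $\Lambda_{h-1}$ and $A\in\F(h-1,\sigma')$. Let $P$ (resp. $Q$) be the union of the sets $X_i$ in the layers before (resp. after) $\Lambda_h$. Every node before $\Lambda_h$ is far from every node after it, so $(P,Q)$ is $Ks$-sparse. We let $\F(h,\sigma)$ be the subfamily of $\A$ given by Lemma~\ref{lem:rep}.

To check the invariant, consider a transversal as in its statement, and let $\sigma'$ be its restriction to $\Lambda_{h-1}$. By induction, some $A\in\F(h-1,\sigma')$ is anticomplete to $\sigma\cup B$. Then $A\cup\sigma'$ belongs to $\A$ and is anticomplete to $B$. By Lemma~\ref{lem:rep}, some member of $\F(h,\sigma)$ is anticomplete to $B$ as well.

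Since $I$ is a transversal of all the $X$-nodes, some $\F(d,\sigma)$ is non-empty. Any of its members forms a solution with $\sigma$. Steps 2 and 3 make no call, and take time $O_K(n^5\cdot n^8\cdot n^8\cdot n)$.
\end{proof}

\section{The dichotomy}\label{sec:dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The hard cases follow from Theorem~\ref{thm:hard}. Assume that $H$ contains neither an induced $C_4$ nor an induced $T_{1,2,2}$. Let $T$ be the graph on at most four vertices from which $H$ is built.

Two vertices of $T$ with the same closed neighborhood can be merged into one, so we may assume that there are none. Inspecting the graphs on at most four vertices, $T$ is then edgeless, $P_3$, $P_3\uplus K_1$, $P_4$, the claw, or $C_4$.

The case $T=C_4$ is excluded. If $T$ is the claw, at most one leaf is replaced by more than one vertex, since $H$ is $T_{1,2,2}$-free. Hence, for some $t$, the graph $H$ is an induced subgraph of the disjoint union of some cliques with either $P_4(t)$ or $Y_t$. We conclude by Theorem~\ref{thm:path} or Theorem~\ref{thm:claw}, followed by repeated applications of Theorem~\ref{thm:union}.
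\end{proof}

\section{Conclusion and open problems}

We extended the FPT/$W[1]$-hard classification from graphs $H$ on four vertices to graphs $H$ made of four cliques. Table~\ref{tab:status} summarizes the connected cases. Each entry stays valid when disjoint cliques are added to $H$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Cliques substituted into & Status & Reference\\
\hline
$K_1$ or $P_3$ & FPT & \cite{BBCTW}\\
$P_4$ & FPT & Theorem~\ref{thm:path}\\
the claw, at most one leaf enlarged & FPT & Theorem~\ref{thm:claw}\\
the claw, at least two leaves enlarged & $W[1]$-hard & \cite{BBCTW}\\
$C_4$ & $W[1]$-hard & \cite{BBCTW}\\
\hline
\end{tabular}
\caption{Status of \MIS{} in $H$-free graphs, for connected graphs $H$ made of at most four cliques.}
\label{tab:status}
\end{table}

The natural goal is Conjecture~2 of~\cite{BBTW}, on $P_\ell(t)$-free graphs for every $\ell$. We prove it only for $\ell\le4$. The proof does not carry over to $\ell=5$: two cliques with arbitrary edges between them form a $P_5$-free graph, so the cuts of Lemma~\ref{lem:structure} need not exist. For $\ell\ge7$, the conjecture is open, to our knowledge, even when $t=1$.

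We also do not prove the full disjoint union conjecture of~\cite{BBCTW}. Theorem~\ref{thm:union} uses the fact that the non-neighborhood of a copy of $H$ has bounded size, and this fails when the second graph is not a clique. The case $H=P_4\uplus P_4$ seems a good next test.

\end{document}
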